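\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PG}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{\Large\bf The Pachner graph of surfaces of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\em
By a theorem of Negami, every closed surface $F$ has a threshold $N(F)$ such that, for $n\geq N(F)$, any two $n$-vertex triangulations of $F$ are related by edge flips. In terms of the Euler genus $g$, the known bounds on $N(F)$ are of order $\sqrt g$ from below and of order $g$ from above. We prove that $N(F)=\Theta(g)$. More precisely, for every closed surface, orientable or not, and every $n$ with $\sqrt{6g}+16\leq n\leq g/22$, we construct at least $2^{n/2}$ non-isomorphic $n$-vertex triangulations in which no edge can be flipped.
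}

\medskip

\section{Introduction}

Let $F$ be a closed surface of Euler genus $g=2-\chi(F)$. The {\em Pachner graph} $\PG_n(F)$ has one node for each isomorphism class of $n$-vertex simplicial triangulations of $F$, and its arcs are the edge flips. If $F$ is the sphere, this graph is connected for every $n$ by Wagner's theorem \cite{Wagner}. The same holds for the torus \cite{Dewdney}, the projective plane and the Klein bottle \cite{NW}.

For an arbitrary surface, Negami \cite{Negami94} proved that $\PG_n(F)$ is connected once $n$ is large enough. Let $N(F)$ be the least integer such that $\PG_n(F)$ is connected for all $n\geq N(F)$. Upper bounds on $N(F)$ that are linear in $g$ are due to Negami \cite{Negami98} and King \cite{King}. King's bound reads
\begin{equation}\label{eq:king}
N(F)\leq 9450-6020\,\chi(F).
\end{equation}
Exact values have been found only for a few small surfaces, see Sulanke \cite{Sulanke}.

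Lower bounds for large $g$ come from {\em frozen} triangulations, those which admit no edge flip at all. Every triangulation with a complete edge graph is frozen, and the orientable surface of genus six has $59$ of these \cite{ABS}. Negami \cite{Negami99} found further frozen triangulations among the embeddings of complete multipartite graphs. See Faber and Murphy \cite[Section 6.1]{FM} for a recent account. All these examples are dense graphs, and so they have $O(\sqrt g)$ vertices. This is the order of the least number of vertices needed to triangulate $F$. To our knowledge, no lower bound on $N(F)$ of larger order is known, which leaves the growth of $N(F)$ undecided between $\sqrt g$ and $g$.

\medskip

In this paper we settle this question: $N(F)$ grows linearly with the genus (Corollary~\ref{cor:threshold}). In fact, connectedness fails at essentially every level up to linear size. We show that $\PG_n(F)$ has at least $2^{n/2}$ isolated nodes whenever
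\[
\sqrt{6g}+16\leq n\leq g/22
\]
(Theorem~\ref{thm:main}). Every triangulation of $F$ has more than $\sqrt{6g}+7/2$ vertices, so at most thirteen non-empty levels below $g/22$ are left out.

Our result has a parallel in the treatment of stacked $2$-spheres by Burton, Datta and Spreer \cite[Section 4]{BDS}. They decide whether a flip is available within that class from the $4$-cliques containing the two triangles involved. They then arrange the cliques, along a tree, so that no flip qualifies, and the choices that remain give exponentially many isolated nodes. Following them, we count isolated nodes, but in the full Pachner graph of a surface. Here a flip is blocked precisely when its two triangles lie in a common $4$-clique. The edge graph therefore only has to look complete locally, and we can spread the cliques out along a long cycle.

The tools for this come from the proof of the Map Colour Theorem. The family in Section~\ref{sec:cyclic} derives from a ladder-shaped current graph, in the manner of the triangular embeddings of $K_{12s+7}$ in \cite{Ringel}. The handles removed in Section~\ref{sec:main} are the subtractible handles of Jungerman and Ringel \cite{JR}, and adding a crosscap by reversing part of a vertex link is also a classical device. What is new is a choice of triangles for which all flips are blocked, and stay blocked under both operations. The proofs are direct and assume no knowledge of current graphs.

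\section{Preliminaries}\label{sec:prelims}

\subsection{Triangulations of surfaces}

Surfaces are closed and connected. A {\em triangulation} of $F$ is a finite simplicial complex homeomorphic to $F$. The {\em link} of a vertex $v$ is the graph formed by the edges $xy$ for which $vxy$ is a triangle. A connected $2$-dimensional complex triangulates a surface if and only if every vertex link is a single cycle.

An $n$-vertex triangulation of $F$ has $3(n+g-2)$ edges. This number is at most $\binom n2$, which gives Heawood's bound $n\geq 7/2+\sqrt{6g+1/4}$.

\subsection{Edge flips and frozen triangulations}

Let $ab$ be an edge of a triangulation, and let $abx$ and $aby$ be the triangles containing it. We call the pair $xy$ the {\em diagonal} of $ab$. If $xy$ is not an edge, the {\em edge flip} $ab\mapsto xy$ replaces these two triangles by $axy$ and $bxy$. If $xy$ is an edge, that is, if $\{a,b,x,y\}$ is a clique, then $ab$ cannot be flipped.

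\begin{definition}[Frozen triangulation]
A triangulation is {\em frozen} if the diagonal of every edge is an edge.
\end{definition}

A frozen $n$-vertex triangulation of $F$ is an isolated node of $\PG_n(F)$.

\subsection{Lengths and offsets}\label{ssec:offsets}

The complexes we construct have vertex set $\Z_n$, and we write integers for their residues. For a set $A$ of vertices, $A+x$ denotes its translate by $x$. A pair $\{x,x+\ell\}$ with $0<\ell<n/2$ has {\em length} $\ell$. A triangle $\{x,x+\ell,x+o\}$ has {\em offset} $o$ at this pair. If the two triangles at an edge have offsets $o$ and $o'$, where $0<|o-o'|<n/2$, then the diagonal of that edge has length $|o-o'|$.

Let $0<a<b<n/2$ and $b\neq 2a$. The translates of $\{0,a,b\}$ place exactly one triangle on each pair of length $a$, $b$ or $b-a$. Its offset is $b$, $a$ or $-a$ respectively. To the link of $0$ these translates contribute the three edges
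\begin{equation}\label{eq:link}
\{a,\,b\},\qquad \{-a,\,b-a\},\qquad \{-b,\,a-b\}.
\end{equation}

\section{A cyclic family of frozen triangulations}\label{sec:cyclic}

In this section we construct frozen triangulations of orientable surfaces in which the vertex degree and the number of vertices can be chosen independently.

\begin{definition}
Let $s\geq 2$ and $n\geq 12s+13$. For $3\leq j\leq 2s$ put
\[
p_j=3s+3+\lceil j/2\rceil,\qquad q_j=5s+6+\lfloor j/2\rfloor,\qquad T_j=\{0,j,p_j\},\qquad B_j=\{0,j,q_j\}.
\]
Furthermore, let
\begin{align*}
E_1&=\{0,1,3s+4\}, & E_2&=\{0,1,2s+2\}, & E_3&=\{0,2,2s+3\},\\
E_4&=\{0,2,5s+7\}, & E_5&=\{0,3s+4,6s+6\}, & E_6&=\{0,2s+2,5s+5\}.
\end{align*}
These $4s+2$ sets are the {\em base triangles}. We denote by $M=M(n,s)$ the complex on $\Z_n$ generated by all their translates.
\end{definition}

\begin{theorem}\label{thm:cyclic}
The complex $M(n,s)$ is a frozen triangulation of the orientable surface of Euler genus $2sn+2$.
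\end{theorem}

The proof rests on Table~\ref{tab:edges}, which lists the triangles at every edge. We establish the table in Lemma~\ref{lem:edges}, and then check the vertex links (Lemma~\ref{lem:link}) and orientability (Lemma~\ref{lem:orient}). We use the two sets
\begin{align*}
L&=\{1,2,\dots,6s+6\}\setminus\{4s+4,\ 4s+5,\ 5s+6\},\\
D&=\{1,\ s+2,\ s+4,\ 2s+1,\ 2s+2,\ 2s+3,\ 2s+4,\ 3s+1,\ 3s+4,\ 5s+4,\ 6s+5\}.
\end{align*}
Since $s\geq 2$, we have $D\subseteq L$. All elements of $L$ are smaller than $n/2$.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|l|l|l|l|l|}
\hline
length & range & base triangles & offsets & length of diagonal\\
\hline\hline
$1$ & & $E_1,\ E_2$ & $3s+4,\ 2s+2$ & $s+2$\\
$2$ & & $E_3,\ E_4$ & $2s+3,\ 5s+7$ & $3s+4$\\
$j$ odd & $3\leq j\leq 2s-1$ & $T_j,\ B_j$ & $p_j,\ q_j$ & $2s+2$\\
$j$ even & $4\leq j\leq 2s$ & $T_j,\ B_j$ & $p_j,\ q_j$ & $2s+3$\\
\hline
$2s+1$ & & $E_2,\ E_3$ & $-1,\ -2$ & $1$\\
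$2s+2$ & & $E_2,\ E_6$ & $1,\ 5s+5$ & $5s+4$\\
$2s+3$ & & $T_{2s},\ E_3$ & $-2s,\ 2$ & $2s+2$\\
$3s+3-i$ & $2\leq i\leq s-1$ & $T_{2i},\ T_{2i+1}$ & $-2i,\ -2i-1$ & $1$\\
$3s+2$ & & $T_3,\ E_5$ & $-3,\ -3s-4$ & $3s+1$\\
$3s+3$ & & $E_1,\ E_6$ & $-1,\ -2s-2$ & $2s+1$\\
$3s+4$ & & $E_1,\ E_5$ & $1,\ 6s+6$ & $6s+5$\\
$3s+3+i$ & $2\leq i\leq s$ & $T_{2i-1},\ T_{2i}$ & $2i-1,\ 2i$ & $1$\\
\hline
$5s+6-i$ & $2\leq i\leq s$ & $B_{2i-1},\ B_{2i}$ & $-2i+1,\ -2i$ & $1$\\
$5s+5$ & & $E_4,\ E_6$ & $-2,\ 2s+2$ & $2s+4$\\
$5s+7$ & & $B_3,\ E_4$ & $3,\ 2$ & $1$\\
$5s+6+i$ & $2\leq i\leq s-1$ & $B_{2i},\ B_{2i+1}$ & $2i,\ 2i+1$ & $1$\\
$6s+6$ & & $B_{2s},\ E_5$ & $2s,\ 3s+4$ & $s+4$\\
\hline
\end{tabular}
\end{center}
\caption{The edges of $M(n,s)$, their triangles and their diagonals.\label{tab:edges}}
\end{table}

\begin{lemma}\label{lem:edges}
The edges of $M$ are exactly the pairs with length in $L$. Each edge lies in exactly two triangles, as listed in Table~\ref{tab:edges}, and its diagonal has length in $D$.
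\end{lemma}

\begin{proof}
The sides of $T_j$ have lengths $j$, $3s+3+\lceil j/2\rceil$ and $3s+3-\lfloor j/2\rfloor$. The sides of $B_j$ have lengths $j$, $5s+6+\lfloor j/2\rfloor$ and $5s+6-\lceil j/2\rceil$. By Section~\ref{ssec:offsets}, the offsets are $p_j,j,-j$ in the first case and $q_j,j,-j$ in the second. Sorting these sides, and the eighteen sides of $E_1,\dots,E_6$, by length gives Table~\ref{tab:edges}.

The first column of the table runs through $L$ exactly once. In each row the two offsets differ by an element of $D$, so they are distinct modulo $n$. Hence the two triangles are distinct and the last column gives the length of the diagonal.
\end{proof}

\begin{lemma}\label{lem:link}
Every vertex link of $M$ is a single cycle.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider the vertex $0$. Its link is $2$-regular by Lemma~\ref{lem:edges}, so we need to show that it is connected. Define $u_2,\dots,u_{2s}$ and $w_2,\dots,w_{2s}$ by
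\[
u_{2i}=3s+3-i,\qquad u_{2i+1}=3s+4+i,\qquad w_{2i}=5s+6+i,\qquad w_{2i+1}=5s+5-i.
\]
The quadruple $(p_j,\ p_j-j,\ q_j,\ q_j-j)$ equals $(u_{j-1},u_j,w_j,w_{j-1})$ for even $j$, and $(u_j,u_{j-1},w_{j-1},w_j)$ for odd $j$. By \eqref{eq:link}, the edges contributed by the $T_j$ and the $B_j$ therefore form the four paths
\begin{align*}
\alpha_1&:\ u_2,\,-3,\,w_3,\,-4,\,u_4,\,-5,\,w_5,\,\dots,\,-2s,\,u_{2s}, &
\alpha_3&:\ -u_{2s},\,\dots,\,-u_3,\,-u_2,\\
\alpha_2&:\ w_2,\,3,\,u_3,\,4,\,w_4,\,5,\,u_5,\,\dots,\,2s,\,w_{2s}, &
\alpha_4&:\ -w_{2s},\,\dots,\,-w_3,\,-w_2.
\end{align*}
Their ends are $u_2=3s+2$, $u_{2s}=2s+3$, $w_2=5s+7$, $w_{2s}=6s+6$ and the negatives of these. The eighteen edges contributed by $E_1,\dots,E_6$ form the four paths
\begin{align*}
\beta_1&:\ u_{2s},\ 2,\ w_2,\\
\beta_2&:\ w_{2s},\ 3s+4,\ 1,\ 2s+2,\ 5s+5,\ -2,\ 2s+1,\ -1,\ 3s+3,\ -2s-2,\ -2s-1,\ -u_{2s},\\
\beta_3&:\ -u_2,\ -w_{2s},\\
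\beta_4&:\ -w_2,\ -5s-5,\ -3s-3,\ -3s-4,\ u_2.
\end{align*}
The concatenation $\alpha_1\beta_1\alpha_2\beta_2\alpha_3\beta_3\alpha_4\beta_4$ is a closed walk through all edges of the link.
\end{proof}

\begin{lemma}\label{lem:orient}
The triangles of $M$ can be oriented coherently.
\end{lemma}

\begin{proof}
Give $T_j$ the sign $(-1)^j$, and give $B_j$ and $E_j$ the sign $(-1)^{j+1}$. Orient the translates of a base triangle $\{0,a,b\}$, $0<a<b$, like $(0,a,b)$ if its sign is positive, and in the opposite way otherwise.

A positive triangle traverses a side $\{x,x+\ell\}$ from $x$ to $x+\ell$ unless this is its longest side. Hence the two triangles at an edge must have equal signs if the edge is the longest side of exactly one of them, and opposite signs otherwise. The first case occurs for the lengths $2s+2$, $2s+3$, $3s+4$ and $5s+5$. These are precisely the rows of Table~\ref{tab:edges} in which the two signs agree.
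\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Since $1\in L$, the complex $M$ is connected. By Lemmas~\ref{lem:link} and \ref{lem:orient} it triangulates an orientable surface. It has $(6s+3)n$ edges and $(4s+2)n$ triangles, so its Euler characteristic is $-2sn$. It is frozen by Lemma~\ref{lem:edges}, because $D\subseteq L$.
\end{proof}

\section{The Pachner graph $\PG_n(F)$ of $n$-vertex triangulations of $F$}\label{sec:main}

We now pass from the surfaces of Theorem~\ref{thm:cyclic} to arbitrary ones, and prove our main result.

\begin{theorem}\label{thm:main}
Let $F$ be a closed surface of Euler genus $g$, and let $\sqrt{6g}+16\leq n\leq g/22$. Then $F$ has at least $2^{n/2}$ pairwise non-isomorphic frozen triangulations with $n$ vertices. In particular, $\PG_n(F)$ is disconnected.
\end{theorem}

The plan is to choose $s$ so that the genus of $M(n,s)$ is somewhat too large. We lower it by removing handles (Lemma~\ref{lem:handle}) and, if $F$ is non-orientable, insert one or two crosscaps (Lemma~\ref{lem:crosscap}). Neither operation changes the vertex set. There are exponentially many ways to choose the handles, and Lemma~\ref{lem:rigid} shows that few of them lead to isomorphic results. Until the proof of the theorem, we fix $s\geq 12$ and $n\geq 12s+13$.

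\begin{definition}
Let $j\in\{8,12\}$, and put $P=p_j=3s+3+j/2$ and $Q=q_j-1=5s+5+j/2$. The {\em handle} $H_j(0)$ consists of the following six triangles of $M$:
\begin{align*}
T_{j-1}&=\{0,j-1,P\}, & T_j&=\{0,j,P\}, & T_{j+1}-1&=\{-1,j,P\},\\
B_{j+1}-1&=\{-1,j,Q\}, & B_j-1&=\{-1,j-1,Q\}, & B_{j-1}&=\{0,j-1,Q\}.
\end{align*}
They form an annulus, namely an octahedron without the two opposite faces $\{0,j,Q\}$ and $\{-1,j-1,P\}$. To {\em remove} the handle is to delete its six triangles and its six inner edges, and to insert these two faces. For $x\in\Z_n$, the handle $H_j(x)$ is the translate of $H_j(0)$ by $x$. For a set $\HH$ of handles, $M_\HH$ denotes the result of removing all of them from $M$.
\end{definition}

The inner edges of $H_j(0)$ are $\{0,j-1\}$, $\{-1,j\}$, $\{0,P\}$, $\{j,P\}$, $\{-1,Q\}$ and $\{j-1,Q\}$. Their lengths are $j\pm1$, $3s+3\pm j/2$ and $5s+6\pm j/2$. Thus every deleted edge has length in
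\[
R=\{7,\ 9,\ 11,\ 13,\ 3s-3,\ 3s-1,\ 3s+7,\ 3s+9,\ 5s,\ 5s+2,\ 5s+10,\ 5s+12\}.
\]
Moreover, $\{x,x+j-1\}$ is an edge of $M_\HH$ if and only if $H_j(x)\notin\HH$.

\begin{lemma}[Handle Lemma]\label{lem:handle}
For every set $\HH$ of handles, $M_\HH$ is a frozen triangulation of the orientable surface of Euler genus $2sn+2-2|\HH|$.
\end{lemma}

\begin{proof}
The six triangles of a handle are translates of six different base triangles, and the values $j=8$ and $j=12$ use different base triangles. Hence no two handles share a triangle.

Removing a handle replaces one triangle at each of its six boundary edges. For $H_j(0)$ the offsets change as follows, where the last column is taken from Table~\ref{tab:edges}.
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
edge & length & change of offset & other offset in $M$\\
\hline\hline
$\{j-1,P\}$ & $3s+4-j/2$ & $-j+1\ \to\ -j$ & $-j+2$\\
$\{-1,P\}$ & $3s+4+j/2$ & $j+1\ \to\ j$ & $j+2$\\
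$\{j,Q\}$ & $5s+5-j/2$ & $-j-1\ \to\ -j$ & $-j-2$\\
$\{0,Q\}$ & $5s+5+j/2$ & $j-1\ \to\ j$ & $j-2$\\
\hline
$\{0,j\}$ & $j$ & $p_j\ \to\ q_j-1$ & $q_j$\\
$\{-1,j-1\}$ & $j$ & $q_j\ \to\ p_j+1$ & $p_j$\\
\hline
\end{tabular}
\end{center}
None of these lengths lies in $R$. For $j\in\{8,12\}$, the first four rows give eight different lengths. An edge of one of these lengths is affected by at most one handle, and if it is affected, its new diagonal has length $2$.

An edge of length $j\in\{8,12\}$ may be affected by two handles. In any case it has one offset in $\{p_j,\,q_j-1\}$ and one in $\{q_j,\,p_j+1\}$. Since $q_j-p_j=2s+3$, its diagonal has length $2s+3$, $1$ or $2s+1$.

In particular, the two triangles at an edge always remain distinct, and $M_\HH$ is a simplicial complex. Each removal replaces an embedded annulus by two discs. This leaves a closed orientable $2$-manifold and raises the Euler characteristic by two. The manifold stays connected, because all edges of length $1$ survive.

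Finally, every diagonal of $M_\HH$ has length in $D\cup\{2\}$. Since $s\geq12$, this set is contained in $L\setminus R$, and every pair with length in $L\setminus R$ is an edge of $M_\HH$.
\end{proof}

\begin{definition}
A set $\HH$ of handles is {\em admissible} if it contains
\[
H_8(-9),\quad H_8(-8),\quad H_8(2),\quad H_8(3),\quad H_{12}(-2),\quad H_{12}(-1),
\]
and contains neither $H_{12}(-9)$ nor $H_{12}(-8)$.

Let $v=3s+3$. To {\em insert a crosscap at $0$} is to replace the two triangles $T_4-2=\{-2,2,v\}$ and $T_{18}-9=\{-9,9,v\}$ by the four triangles
\[
\{-9,-2,v\},\qquad \{2,9,v\},\qquad \{-2,2,9\},\qquad \{-9,-2,9\}.
\]
Inserting a crosscap at $1$ is the same operation translated by $1$. For admissible $\HH$ we put $M_{\HH,0}=M_\HH$. We obtain $M_{\HH,1}$ from $M_{\HH,0}$ by inserting a crosscap at $0$, and $M_{\HH,2}$ from $M_{\HH,1}$ by inserting a crosscap at $1$.
\end{definition}

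\begin{lemma}[Crosscap Lemma]\label{lem:crosscap}
Let $\HH$ be admissible and $k\in\{1,2\}$. Then $M_{\HH,k}$ is a frozen triangulation of the non-orientable surface of Euler genus $2sn+2-2|\HH|+k$.
\end{lemma}

\begin{proof}
We begin with the crosscap at $0$. The two triangles to be replaced belong to no handle. Neither do their six neighbours, which are
\begin{align*}
T_3-2&=\{-2,1,v\}, & T_5-3&=\{-3,2,v\}, & B_4-2&=\{-2,2,5s+6\},\\
T_{17}-9&=\{-9,8,v\}, & T_{19}-10&=\{-10,9,v\}, & B_{18}-9&=\{-9,9,5s+6\}.
\end{align*}
So all eight are triangles of $M_\HH$. The insertion adds the edges $\{-9,-2\}$, $\{2,9\}$ and $\{-2,9\}$. By admissibility, these are not edges of $M_\HH$, whereas $\{-9,2\}$ is one.

\medskip

\noindent{\bf The vertex links.} In $M$, the triangles $T_j-\lceil j/2\rceil$ contribute the path
\[
1,\ -2,\ 2,\ -3,\ 3,\ \dots,\ -s,\ s
\]
to the link of $v$. Removing a handle deletes vertices from a link and preserves the cyclic order of the others. In $M_\HH$ the link of $v$ thus passes through $-2,2,-9,9$ in this order. Replacing its edges $\{-2,2\}$ and $\{-9,9\}$ by $\{-2,-9\}$ and $\{2,9\}$ reverses the part from $2$ to $-9$, and leaves a single cycle.

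Four other links change. In each of them one edge is replaced by a path:
\begin{align*}
\text{at }-2&:\ \{v,2\}\text{ by }v,-9,9,2; & \text{at }2&:\ \{v,-2\}\text{ by }v,9,-2;\\
\text{at }-9&:\ \{v,9\}\text{ by }v,-2,9; & \text{at }9&:\ \{v,-9\}\text{ by }v,2,-2,-9.
\end{align*}
The inner vertices of each path are new to that link, so these links remain cycles. Hence $M_{\HH,1}$ triangulates a surface. We have gained three edges and two triangles, so the Euler genus has increased by one. It is now odd, and the surface is non-orientable.

\medskip

\noindent{\bf The diagonals.} No edge has been deleted, and only the following nine edges have new diagonals.
\begin{center}
\begin{tabular}{|l|l|l||l|l|l|}
\hline
edge & diagonal & its length & edge & diagonal & its length\\
\hline\hline
$\{-2,v\}$ & $\{-9,1\}$ & $10$ & $\{-9,9\}$ & $\{-2,5s+6\}$ & $5s+8$\\
$\{2,v\}$ & $\{-3,9\}$ & $12$ & $\{-9,-2\}$ & $\{9,v\}$ & $3s-6$\\
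$\{-9,v\}$ & $\{-2,8\}$ & $10$ & $\{2,9\}$ & $\{-2,v\}$ & $3s+5$\\
$\{9,v\}$ & $\{-10,2\}$ & $12$ & $\{-2,9\}$ & $\{-9,2\}$ & $11$\\
$\{-2,2\}$ & $\{9,5s+6\}$ & $5s-3$ & & & \\
\hline
\end{tabular}
\end{center}
The diagonal $\{-9,2\}$ is an edge, as noted above. All other diagonals in this list have length in $L\setminus R$. Hence $M_{\HH,1}$ is frozen.

\medskip

\noindent{\bf The second crosscap.} The first insertion does not change the link of $v+1$. It does not remove the translates by $1$ of the eight triangles above, nor does it add any of $\{-8,-1\}$, $\{3,10\}$ and $\{-1,10\}$. By admissibility, these three pairs are non-edges and $\{-8,3\}$ is an edge. The same arguments therefore show that $M_{\HH,2}$ is a frozen triangulation of a surface whose Euler genus is larger by one again.

The two triangles replaced in this step meet in a single vertex, so their union is contractible. Its complement in $M_{\HH,1}$ is thus non-orientable, and this complement is an open subset of $M_{\HH,2}$. Hence $M_{\HH,2}$ is non-orientable.
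\end{proof}

\begin{lemma}\label{lem:rigid}
Fix $k\in\{0,1,2\}$. At most $2n$ admissible sets $\HH$ give complexes $M_{\HH,k}$ in any one isomorphism class.
\end{lemma}

\begin{proof}
Call a pair of vertices of $M_{\HH,k}$ {\em heavy} if it is the diagonal of at least $2s$ edges.

\medskip

\noindent{\bf Claim}: The heavy pairs are exactly the pairs of length $1$.

\smallskip

In Table~\ref{tab:edges}, $4s-4$ lengths have diagonals of length $1$. At most twenty of these lengths are affected by our modifications: eight lie in $R$, eight occur on the boundaries of handles, and the crosscaps affect $3s-6$, $3s+1$, $3s+5$ and $3s+12$. For each of the others, every pair of length $1$ is the diagonal of one edge of that length. As $4s-24\geq 2s$, the pairs of length $1$ are heavy.

Now consider any other pair. By Table~\ref{tab:edges} and the proofs of Lemmas~\ref{lem:handle} and \ref{lem:crosscap}, it is the diagonal of
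\begin{itemize}
\item at most $s$ edges, if its length is $2s+2$ or $2s+3$;
\item at most eight edges, if its length is $2$;
\item at most eighteen edges, if its length is one of $10$, $11$, $12$, $3s-6$, $3s+5$, $5s-3$ and $5s+8$, since these arise only from the crosscaps;
\item at most three edges otherwise.
\end{itemize}
All these numbers are smaller than $2s$, which proves the claim.

\medskip

An isomorphism from $M_{\HH,k}$ to $M_{\HH',k}$ maps heavy pairs to heavy pairs. By the claim it is one of the $2n$ maps $x\mapsto\pm x+c$. So for given $\HH$ there are at most $2n$ possibilities for the complex $M_{\HH',k}$. This complex determines $\HH'$: a handle $H_j(x)$ that is not among the eight prescribed ones belongs to $\HH'$ if and only if $\{x,x+j-1\}$ is not an edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis gives $n^2>6g\geq132n$, so $n>132$. Let $k=0$ if $F$ is orientable. Otherwise let $k=1$ if $g$ is odd, and $k=2$ if $g$ is even. Define the integers
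\[
m=\frac{g-2-k}{2},\qquad s=\Big\lceil \frac mn+\frac12\Big\rceil,\qquad h=sn-m.
\]
Then $n/2\leq h<3n/2$. From $m\geq 11n-2$ we obtain $s\geq12$. Moreover,
\[
12s+13<\frac{12m}{n}+31\leq\frac{6g}{n}+31\leq\frac{(n-16)^2}{n}+31=n-1+\frac{256}{n}<n+1,
\]
so $n\geq12s+13$.

Let $\HH$ be an admissible set of $h$ handles. By Lemmas~\ref{lem:handle} and \ref{lem:crosscap}, $M_{\HH,k}$ is a frozen $n$-vertex triangulation of Euler genus $2sn+2-2h+k=g$, and it is orientable exactly when $F$ is. It is therefore a triangulation of $F$.

There are $\binom{2n-8}{h-6}$ choices for $\HH$. Both $h-6$ and $(2n-8)-(h-6)$ are at least $r=\lceil n/2\rceil-6$, and $2n-8\geq4r$. Hence
\[
\binom{2n-8}{h-6}\geq\binom{2n-8}{r}\geq4^r\geq2^{n-12}.
\]
By Lemma~\ref{lem:rigid}, we obtain at least $2^{n-13}/n\geq2^{n/2}$ isomorphism classes.
\end{proof}

\begin{corollary}\label{cor:threshold}
Every closed surface $F$ of Euler genus $g\geq4000$ satisfies
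\[
g/22<N(F)<6020\,g.
\]
In particular, $N(F)=\Theta(g)$.
\end{corollary}

\begin{proof}
For $g\geq4000$ we have $\lfloor g/22\rfloor\geq\sqrt{6g}+16$. By Theorem~\ref{thm:main}, $\PG_n(F)$ is disconnected for $n=\lfloor g/22\rfloor$, so $N(F)\geq\lfloor g/22\rfloor+1$. The upper bound is \eqref{eq:king}.
\end{proof}

\begin{remark}
The constant $1/22$ is what our proof gives for all surfaces at once, and for some surfaces Theorem~\ref{thm:cyclic} does better. Let $F$ be orientable with $g=4n+2$ and $n\geq37$. Then $M(n,2)$ is a frozen triangulation of $F$. By \cite{JR}, $F$ has a triangulation with $\lceil 7/2+\sqrt{6g+1/4}\,\rceil<n$ vertices. Subdividing triangles yields an $n$-vertex triangulation with a vertex of degree three, and the edges in the link of this vertex can be flipped. Hence $N(F)>(g-2)/4$ for these surfaces. We do not know whether $N(F)/g$ tends to a limit.
\end{remark}

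{\footnotesize
\begin{thebibliography}{99}

\bibitem{ABS} A.~Altshuler, J.~Bokowski and P.~Schuchert. Neighborly 2-manifolds with 12 vertices. {\em J. Combin. Theory Ser. A}, 75:148--162, 1996.

\bibitem{BDS} B.~A. Burton, B.~Datta and J.~Spreer. The Pachner graph of 2-spheres. arXiv:1701.05144.

\bibitem{Dewdney} A.~K. Dewdney. Wagner's theorem for torus graphs. {\em Discrete Math.}, 4:139--149, 1973.

\bibitem{FM} V.~Faber and M.~Murphy. The trunk of the restricted flip graph of triangulated $S^3$. arXiv:2505.06472.

\bibitem{JR} M.~Jungerman and G.~Ringel. Minimal triangulations on orientable surfaces. {\em Acta Math.}, 145:121--154, 1980.

\bibitem{King} S.~A. King. Regular flip equivalence of surface triangulations. {\em Topology Appl.}, 127:169--173, 2003. arXiv:math/9903136.

\bibitem{Negami94} S.~Negami. Diagonal flips in triangulations of surfaces. {\em Discrete Math.}, 135:225--232, 1994.

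\bibitem{Negami98} S.~Negami. Diagonal flips in triangulations on closed surfaces, estimating upper bounds. {\em Yokohama Math. J.}, 45, 1998.

\bibitem{Negami99} S.~Negami. Note on frozen triangulations on closed surfaces. {\em Yokohama Math. J.}, 47, 1999.

\bibitem{NW} S.~Negami and S.~Watanabe. Diagonal transformations of triangulations on surfaces. {\em Tsukuba J. Math.}, 14:155--166, 1990.

\bibitem{Ringel} G.~Ringel. {\em Map Color Theorem}. Springer, 1974.

\bibitem{Sulanke} T.~Sulanke. Irreducible triangulations of low genus surfaces. arXiv:math/0606690.

\bibitem{Wagner} K.~Wagner. Bemerkungen zum Vierfarbenproblem. {\em Jahresber. Deutsch. Math.-Verein.}, 46:26--32, 1936.

\end{thebibliography}
}

\end{document}
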